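# Impenetrable elastic bodies pinned on many small regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the effect of kinematic constraints on many small regions of a body whose deformations preserve orientation and do not interpenetrate. Braides, Noselli and Vincini asked whether the capacitary term that they obtained for energies of polynomial growth persists for polyconvex energies. We show that the answer changes at the growth exponent $p=d-1$. For $1<p\le d-1$ and star-shaped regions the term persists, with the same critical size and the same constant. We compute the full $\Gamma$-limit for the usual compressible neo-Hookean solids in three dimensions, and the $\Gamma$-limit at every smooth deformation for incompressible ones. For $p>d-1$, regions of any size lock the body, which disproves the conjectured planar neo-Hookean limit for interior perforations. In three dimensions the capacitary formula also fails for Mooney–Rivlin solids, whose critical size is exponentially small, and for ring-shaped regions.

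## 1. Introduction

Braides, Noselli and Vincini [6] considered a hyperelastic body $\Omega\subset\mathbb R^d$ whose displacement $u$ must lie in closed sets $F_x$ on regions of size $\delta$ and spacing $\varepsilon$. For energy densities of $p$-growth and $\delta=\varepsilon^{d/(d-p)}$, they proved that the constraints turn into a penalization $\int_\Omega\varphi(x,u)\,dx$, with $\varphi$ a capacity. This extends the theory of Dirichlet problems in perforated domains [1, 9, 15].

Polynomial growth is incompatible with the condition $\det\nabla y>0$ on the deformation $y$. It is left open in [6, Section 4] whether the same limit holds for polyconvex energies, and a positive answer is conjectured there for the planar neo-Hookean material.

To see the difficulty, think of tiny beads cast in a block of rubber, each of which must be moved over a distance of order one. The usual recovery sequence disturbs only a small neighbourhood of each bead, and so drags it through the rest of the material. If this is forbidden, the disturbance must extend over the whole path. Sliding a tube of radius $\delta$ along the path costs $\delta^{d-1-p}$, which exceeds the capacity $\delta^{d-p}$ by a factor $1/\delta$. Moreover, about $\varepsilon^{-d}$ such paths must avoid each other.

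Our results are the following.

* If $1<p\le d-1$, the capacitary cost is nevertheless attained, with its exact constant, by volume-preserving diffeomorphisms. The term of [6] is then the correct one (Theorem 2.1). This covers neo-Hookean solids in three dimensions.
* If $p>d-1$, there is no critical size. Arbitrarily small perforations enforce the constraint wherever they have positive density (Theorem 2.2).
* For Mooney–Rivlin solids the critical size is $\exp(-\kappa/\varepsilon^2)$ instead of $\varepsilon^3$ (Theorem 2.3 and Section 3).
* Ring-shaped perforations cost strictly more than their capacity (Proposition 3.1).

Several ideas come from earlier work. Thin filaments of small energy appear in the examples of Conti and De Lellis [10] and of Bouchala, Hencl and Molchanova [5]. Azevedo, Azevedo, Bessa and Torres [2] move small balls by volume-preserving diffeomorphisms when $p<d-1$, using the sliding tubes described above. Lemma A.5 removes the factor $1/\delta$ and reaches $p=d-1$. To keep the paths apart we adapt the method of Gromov and Guth [13] for Kolmogorov–Barzdin embeddings.

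In the lower bound we select annuli of small energy as in [1]. A cut-off would destroy injectivity, so we compose instead with contractions that compress a set of small measure. Contractions of this kind occur in Gáspár's work on the problems of Kolmogorov and Laczkovich [12]. We prove the version that we need and claim no priority for it. Theorem 2.2 rests on the classical monotonicity of maps with positive Jacobian [14, 19].

Section 2 contains the setting, the theorems and their proofs. Section 3 gives examples, and Section 4 lists what remains open. The constructions are in the Appendix.

## 2. Mathematical setting of the problem and main results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. We write $B_R=B(0,R)$, $J_y=\det\nabla y$, $u=y-\mathrm{id}$, and $\langle v\rangle_A$ for the mean of $v$ on $A$. The Euclidean norm of a matrix is $\|\xi\|$, and a *contraction* is a matrix of operator norm at most one. Diffeomorphisms are $C^\infty$, and are *supported* in a set if they equal the identity outside it.

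**The energy density.** Let $W(\xi)=\sigma(\xi)+h(\det\xi)$, where $\sigma\ge0$ satisfies:

1. $\sigma$ is quasiconvex and $c\|\xi\|^p-C\le\sigma(\xi)\le C(1+\|\xi\|^p)$;
2. $\sigma_0(\xi)=\lim_{t\to\infty}t^{-p}\sigma(t\xi)$ exists for all $\xi$;
3. $\sigma(Q\xi)=\sigma(\xi)$ for all $Q\in O(d)$.

Isotropy is not required. The function $\sigma(\mathrm{diag}(t_1,\dots,t_d)\xi)$ is even and convex in each $t_j$. By the singular value decomposition,
$$\sigma(P\xi)\le\sigma(\xi),\qquad \sigma_0(P\xi)\le\sigma_0(\xi)\qquad\text{for every contraction }P.\tag{2.1}$$
The local Lipschitz estimate for quasiconvex functions [11] makes the limit in condition 2 uniform on the unit sphere. Hence, for $\eta>0$,
$$\sigma(\xi+\zeta)\le(1+\eta)\sigma_0(\xi)+C_\eta(1+\|\zeta\|^p),\tag{2.2}$$
and the same holds with $\sigma$ and $\sigma_0$ exchanged.

We consider three kinds of volumetric term. In the first two, $h:(0,\infty)\to[0,\infty)$ is continuous and tends to $\infty$ at $0$ and at $\infty$.

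* **(h1)** For all $\theta,\eta\in(0,1)$ there is $C$ such that $h(\tau J)\le(1+\eta)h(J)+C$ for all $J>0$ and $\theta\le\tau\le1$. In addition, either $h(J)/J\to\infty$ as $J\to\infty$, or the same inequality also holds for $1\le\tau\le1/\theta$.
* **(h2)** $h$ is convex and $h(J)/J\to\infty$ as $J\to\infty$.
* **(h3)** $h(1)=0$ and $h=+\infty$ elsewhere (incompressibility).

Up to additive constants, (h1) contains the term $\frac\lambda2(\log J)^2-\frac\mu2\log J$ used in [6]. The usual terms $a(J-1)^2-b\log J$ and $aJ^2-b\log J$, with $a,b>0$, satisfy both (h1) and (h2).

**Perforations.** The sites $x_i=x_i^\varepsilon\in\Omega$ are at distance at least $\varepsilon$ from each other and from $\partial\Omega$. We assume that $\varepsilon^d$ times their counting measure converges weakly to $\rho\,dx$. This includes periodic and locally periodic arrays. Given a compact set $K$ and $\delta=o(\varepsilon)$, the *pins* are the sets $K_i=x_i+\delta K$. We put $B_i=B(x_i,\varepsilon/4)$.

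**Constraints.** The sets $F_x\subset\mathbb R^d$ are nonempty and closed, and $(x,z)\mapsto\operatorname{dist}(z,F_x)$ is continuous on $\overline\Omega\times\mathbb R^d$. If $u_\varepsilon\to u$ in $L^p$, then
$$\varepsilon^d\sum_i\big\langle\operatorname{dist}(u_\varepsilon,F_{x_i})\big\rangle_{B_i}^p\longrightarrow\int_\Omega\operatorname{dist}(u,F_x)^p\rho\,dx.\tag{2.3}$$
Indeed, this is clear when $u_\varepsilon=u$ is continuous, and the $p$-th roots of both sides are uniformly Lipschitz on $L^p$.

An injective map cannot send two pins to the same place. In Theorem 2.1 we therefore assume that the targets have enough room.

* **(F)** For every $u\in C(\overline\Omega;\mathbb R^d)$ and $\eta>0$ there is $C$ with the following property. For small $\varepsilon$ there are $f_i\in F_{x_i}$ such that $|f_i-u(x_i)|\le\operatorname{dist}(u(x_i),F_{x_i})+\eta$, and the points $b_i=x_i+f_i$ satisfy
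$$\#\{j\ne i:|b_j-b_i|\le r\}\le C\varepsilon^{-d}r^{d-1}\qquad\text{for all }i\text{ and }r>0.\tag{2.4}$$

This holds for controlled pins, $F_x=\{v(x)-x\}$ with $v$ bi-Lipschitz, because the $b_i$ are then bounded and $c\varepsilon$-separated. It also holds for confinement, $F_x=F-x$, if $F$ is a smooth hypersurface or the closure of an open set. In that case, take finitely many small disjoint pieces of hypersurface in $F$, sufficiently dense in the relevant bounded region, and choose distinct $b_i$ from grids of mesh $c\varepsilon^{d/(d-1)}$ on them.

**Functional setting.** Let $\mathcal D$ be the set of maps that are smooth and injective, with positive Jacobian, on a neighbourhood of $\overline\Omega$. On $L^p(\Omega;\mathbb R^d)$ define
$$E(y)=\begin{cases}\int_\Omega W(\nabla y)\,dx&\text{if }y\in\mathcal D,\\+\infty&\text{otherwise,}\end{cases}\qquad
\mathcal F_\varepsilon(y)=\begin{cases}E(y)&\text{if }u\in F_{x_i}\text{ on each }K_i,\\+\infty&\text{otherwise.}\end{cases}$$
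Let $\overline E$ be the lower semicontinuous envelope of $E$, which is the $\Gamma$-limit in the absence of pins. Some relaxation is unavoidable, since neo-Hookean sequences of bounded energy can develop singularities [3, 4, 10].

For a unit vector $e$, the function $\sigma_1(q)=\sigma_0(e\otimes q)$ is convex, even and independent of $e$. Set
$$\operatorname{Cap}(K)=\inf\Big\{\int_{\mathbb R^d}\sigma_1(\nabla w)\,dx:\ w\in\mathrm{Lip}_c(\mathbb R^d),\ w\ge1\text{ on }K\Big\},$$
$$\varphi(x,z)=\operatorname{Cap}(K)\operatorname{dist}(z,F_x)^p,\qquad\mathcal P(y)=\int_\Omega\varphi(x,u(x))\,\rho(x)\,dx.$$
This $\varphi$ is the density defined in [6] by a vector capacitary problem. One inequality follows by testing that problem with maps valued in a segment. The other follows from (2.1), as in Step 1 below.

**Theorem 2.1 (Limit analysis for $p\le d-1$).** *Let $d\ge3$, $1<p\le d-1$ and $\delta=\varepsilon^{d/(d-p)}$. Let $K$ be star-shaped with respect to the origin, and assume* (F).

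(a) *If* (h1) *holds, then $\mathcal F_\varepsilon$ $\Gamma$-converges on $L^p(\Omega;\mathbb R^d)$ to $\overline E+\mathcal P$.*

(b) *If* (h3) *holds, or if* (h2) *holds and $p=d-1$, then at every $y\in\mathcal D$ with $E(y)<\infty$,*
$$\Gamma\text{-}\lim_{\varepsilon\to0}\mathcal F_\varepsilon(y)=\int_\Omega W(\nabla y)\,dx+\int_\Omega\varphi(x,u)\,\rho\,dx.$$

*Proof. Lower bound.* Let $y_\varepsilon\to y$ in $L^p$. We pass to a subsequence that realizes the lower limit, and may assume that $\mathcal F_\varepsilon(y_\varepsilon)\le C$.

The number of dyadic radii between $\varepsilon^{1/3}\delta^{2/3}$ and $\varepsilon^{2/3}\delta^{1/3}$ diverges. We can therefore choose $\delta\ll r_\varepsilon\ll\varepsilon$ such that
$$\sum_i\int_{B(x_i,r_\varepsilon)\setminus B(x_i,r_\varepsilon/2)}\big(1+W(\nabla y_\varepsilon)\big)\,dx\to0.\tag{2.5}$$
Put $V_\varepsilon=\bigcup_i\overline B(x_i,r_\varepsilon)$, so that $|V_\varepsilon|\to0$.

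*Step 1: the energy near the pins.* The Lipschitz function $D_i=\operatorname{dist}(u_\varepsilon,F_{x_i})$ vanishes on $K_i$. Almost everywhere, $\nabla D_i=(\nabla u_\varepsilon)^T\nu$ for some $|\nu|\le1$. By (2.1) and (2.2),
$$\sigma_1(\nabla D_i)\le\sigma_0(\nabla u_\varepsilon)\le(1+\eta)\sigma(\nabla y_\varepsilon)+C_\eta.$$
Since $\delta^{d-p}=\varepsilon^d$, Lemma A.1 gives, for small $\varepsilon$,
$$\int_{B(x_i,r_\varepsilon)}\sigma_1(\nabla D_i)\,dx\ge(\operatorname{Cap}(K)-\eta)\,\varepsilon^d\langle D_i\rangle_{B(x_i,r_\varepsilon)}^p.$$
The Sobolev–Poincaré inequality on $B_i$ gives
$$\varepsilon^d\sum_i\big|\langle D_i\rangle_{B(x_i,r_\varepsilon)}-\langle D_i\rangle_{B_i}\big|^p\le C(\delta/r_\varepsilon)^{d-p}\int_\Omega\|\nabla u_\varepsilon\|^p\,dx\to0.$$
Using (2.3) and letting $\eta\to0$, we obtain
$$\liminf_{\varepsilon\to0}\int_{V_\varepsilon}\sigma(\nabla y_\varepsilon)\,dx\ge\mathcal P(y).\tag{2.6}$$

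*Step 2: the energy away from the pins.* Under (h1) we claim that
$$\liminf_{\varepsilon\to0}\int_{\Omega\setminus V_\varepsilon}W(\nabla y_\varepsilon)\,dx\ge\overline E(y).\tag{2.7}$$
We shall shrink the balls in the reference configuration, and compensate for the increase of the Jacobian by compressing their images.

Fix $\lambda\in(0,1)$. By rescaling one radial model, we obtain a diffeomorphism $P_\varepsilon$ supported in $V_\varepsilon$ that maps each $B(x_i,\lambda r_\varepsilon/2)$ onto $B(x_i,r_\varepsilon/2)$ by a dilation. For some $\theta=\theta(\lambda)\in(0,1)$, it satisfies $\|\nabla P_\varepsilon\|\le1/\theta$ and $\theta\le J_{P_\varepsilon}\le1/\theta$.

If $h$ is superlinear, the Jacobians $J_{y_\varepsilon}$ are equi-integrable, so $|y_\varepsilon(V_\varepsilon)|\to0$. In this case let $G_\varepsilon$ be given by Lemma A.2 for these sets and this $\theta$. Otherwise let $G_\varepsilon=\mathrm{id}$. Define
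$$\hat y_\varepsilon=G_\varepsilon\circ y_\varepsilon\circ P_\varepsilon\in\mathcal D.$$
The ratio $J_{\hat y_\varepsilon}/(J_{y_\varepsilon}\circ P_\varepsilon)$ lies in $[c_\lambda,1]$ in the first case and in $[\theta,1/\theta]$ in the second. In both cases,
$$h(J_{\hat y_\varepsilon})\le2h(J_{y_\varepsilon}\circ P_\varepsilon)+C_\lambda.$$
By a change of variables, the total energy of $\hat y_\varepsilon$ on the balls $B(x_i,\lambda r_\varepsilon/2)$ is at most $C\lambda^{d-p}+C_\lambda|V_\varepsilon|$, with $C$ independent of $\lambda$. On the rest of $V_\varepsilon$ it tends to zero by (2.5).

Outside $V_\varepsilon$ we have $\sigma(\nabla\hat y_\varepsilon)\le\sigma(\nabla y_\varepsilon)$ by (2.1). There we also have $J_{\hat y_\varepsilon}=\tau_\varepsilon J_{y_\varepsilon}$, where $\tau_\varepsilon=J_{G_\varepsilon}\circ y_\varepsilon\in[c_\lambda,1]$. Since $\nabla G_\varepsilon$ is a contraction,
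$$\|\nabla G_\varepsilon-I\|^2\le2\operatorname{div}(\mathrm{id}-G_\varepsilon),$$
and so $\nabla G_\varepsilon\to I$ in $L^2_{\rm loc}$. By injectivity,
$$|\Omega\cap y_\varepsilon^{-1}(S)|\le|\{J_{y_\varepsilon}<1/M\}|+M|S|$$
for every Borel set $S$. The first term is uniformly small for large $M$, and so is $|\{|y_\varepsilon|>M\}|$. It follows that $\tau_\varepsilon\to1$ in measure.

Given $\eta>0$, (h1) and the divergence of $h$ at $0$ and $\infty$ provide $M$ such that $h(\tau_\varepsilon J)\le(1+2\eta)h(J)$ for $J\notin[1/M,M]$. On the set where $J_{y_\varepsilon}\in[1/M,M]$, the difference $h(\tau_\varepsilon J_{y_\varepsilon})-h(J_{y_\varepsilon})$ is bounded and tends to zero in measure. Since $\eta$ is arbitrary,
$$E(\hat y_\varepsilon)\le\int_{\Omega\setminus V_\varepsilon}W(\nabla y_\varepsilon)\,dx+C\lambda^{d-p}+o(1).$$
The maps $\hat y_\varepsilon$ converge to $y$ in measure and have gradients bounded in $L^p$, so they converge in $L^p$. Letting $\lambda\to0$ proves (2.7). With (2.6), this is the lower bound in (a).

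For (b), repeat Step 2 with $G_\varepsilon=\mathrm{id}$ and without the volumetric term. The lower semicontinuity of quasiconvex integrals [11] gives
$$\liminf_{\varepsilon\to0}\int_{\Omega\setminus V_\varepsilon}\sigma(\nabla y_\varepsilon)\,dx\ge\int_\Omega\sigma(\nabla y)\,dx.$$
Moreover, $\liminf\int_\Omega h(J_{y_\varepsilon})\ge\int_\Omega h(J_y)$. This is trivial under (h3), and follows from Lemma A.3 and convexity under (h2). Adding (2.6) gives the lower bound in (b).

*Upper bound.* The $\Gamma$-limsup is lower semicontinuous and $\mathcal P$ is continuous on $L^p$. It therefore suffices to bound the $\Gamma$-limsup by $E(y)+\mathcal P(y)$ when $y\in\mathcal D$ and $E(y)<\infty$.

Fix $\eta,\kappa\in(0,1/2)$ and set $s=\varepsilon^{d/(d-1)}$. There are $N\le Cs^{1-d}$ pins, and $\delta/s$ and $s/\varepsilon$ are positive powers of $\varepsilon$.

*Step 3: preparation.* Take the points $b_i$ from (F). By (2.4) they are $cs$-separated, for some $c\le1$. We can thus choose $a_i\in\overline B(y(x_i),cs/2)$ at distance at least $cs/4$ from all the $b_j$. Since $y$ is bi-Lipschitz, the $2N$ points $a_i,b_i$ together still satisfy a bound of the form (2.4).

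Applying Lemma A.7 at each site gives $\tilde y_\varepsilon\in\mathcal D$ such that
$$\tilde y_\varepsilon(x)=a_i+x-x_i\qquad\text{on }B(x_i,s).$$
The matrices $\nabla\tilde y_\varepsilon$ and their inverses are uniformly bounded, and $\tilde y_\varepsilon=y$ outside a set of measure $O(Ns^d)=o(1)$. If $y$ preserves volume, so does $\tilde y_\varepsilon$. Hence $E(\tilde y_\varepsilon)\to E(y)$.

Write $b_i-a_i=\ell_ie_i$ with $|e_i|=1$, and let $c_i$ be the functions of Lemma A.6. The maps
$$\Theta_i(te_i+x')=a_i+te_i+x'+c_i(t),\qquad x'\perp e_i,$$
are volume-preserving diffeomorphisms of $\mathbb R^d$.

*Step 4: moving the pins.* Take $w$ from Lemma A.4. The numbers $\Lambda_i=\ell_i/\delta$ diverge uniformly in $i$. Let $g_i$ and $Z_i$ be given by Lemma A.5 for $\kappa$, $e_i$ and $\Lambda_i$. As $\delta\ll s|\log s|^{-4}$, the tubes $\Theta_i(\delta Z_i)$ are pairwise disjoint. Define
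$$H_\varepsilon(\Theta_i(\delta X))=\Theta_i(\delta g_i(X))\qquad\text{for }X\in Z_i,$$
and $H_\varepsilon=\mathrm{id}$ elsewhere. This is a volume-preserving diffeomorphism. Put $y_\varepsilon=H_\varepsilon\circ\tilde y_\varepsilon\in\mathcal D$.

On $K_i$ we have $y_\varepsilon(x)=b_i+x-x_i=x+f_i$, so the constraints hold. Also $J_{y_\varepsilon}=J_{\tilde y_\varepsilon}$. The maps $y_\varepsilon$ are uniformly bounded, and differ from $\tilde y_\varepsilon$ only on the sets
$$U_i=\Omega\cap\tilde y_\varepsilon^{-1}(\Theta_i(\delta Z_i)).$$
These have total measure $O(N\delta^{d-1})=O(\delta^{p-1})$, so $y_\varepsilon\to y$ in $L^p$.

On $U_i$ use the variable $X=\delta^{-1}\Theta_i^{-1}(\tilde y_\varepsilon(x))$. Near $\operatorname{supp}w$ it equals $(x-x_i)/\delta$. The chain rule gives
$$\nabla y_\varepsilon=\Lambda_i(e_i+c_i')\otimes\nabla w(X)+\zeta_i,\qquad\|\zeta_i\|\le C\|\nabla g_i(X)-\Lambda_ie_i\otimes\nabla w(X)\|,$$
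where $c_i'$ is evaluated at the image point. Since $\delta^d\Lambda_i^p=\varepsilon^d\ell_i^p$, inequality (2.2) yields
$$\int_{U_i}\sigma(\nabla y_\varepsilon)\,dx\le\Big[(1+\eta)^{p+1}(\operatorname{Cap}(K)+\eta)+C_\eta\kappa\Big]\varepsilon^d\ell_i^p+C_\eta|U_i|.$$
Finally, $\ell_i\le\operatorname{dist}(u(x_i),F_{x_i})+\eta+s$. Sum over $i$, and let $\varepsilon$, $\kappa$ and $\eta$ tend to zero in this order. ∎

We turn to $p>d-1$, where injectivity plays no role. Let
$$\mathcal A_p=\{y\in W^{1,p}(\Omega;\mathbb R^d):\ J_y>0\text{ a.e.},\ \operatorname{cof}\nabla y\in L^{p/(p-1)}\}.$$
This class contains $\mathcal D$. For $p\ge d$ it contains every $W^{1,p}$ map with positive Jacobian.

**Theorem 2.2 (Locking for $p>d-1$).** *Let $d\ge2$, $p>d-1$ and $|K|>0$, and let $0<\delta=o(\varepsilon)$ be arbitrary. Suppose that $y_\varepsilon\in\mathcal A_p$ satisfy the constraints almost everywhere on the pins and converge weakly to $y$ in $W^{1,p}$. Then $u(x)\in F_x$ almost everywhere on $\{\rho>0\}$. For continuous $y_\varepsilon$, it suffices to impose the constraints at the points $x_i$.*

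*Proof.* For almost every $r\in(\varepsilon/4,\varepsilon/2)$, the trace of $y_\varepsilon$ on the boundary of $B=B(x_i,r)$ is continuous. Given a unit vector $e$, let $M=\max_{\partial B}y_\varepsilon\cdot e$. Testing $\operatorname{div}\operatorname{cof}\nabla y_\varepsilon=0$ with $(y_\varepsilon\cdot e-M)_+e\in W_0^{1,p}(B)$ gives
$$\int_{B\cap\{y_\varepsilon\cdot e>M\}}J_{y_\varepsilon}\,dx=0.$$
Hence $y_\varepsilon\cdot e\le M$ almost everywhere in $B$. Morrey's inequality on a suitable sphere now gives
$$\Big(\operatorname*{ess\,osc}_{B_i}y_\varepsilon\Big)^p\le C\varepsilon^{p-d}\int_{B(x_i,\varepsilon/2)}\|\nabla y_\varepsilon\|^p\,dx.$$
On $B_i$ we have $\operatorname{dist}(u_\varepsilon,F_{x_i})\le\operatorname{ess\,osc}_{B_i}y_\varepsilon+\varepsilon$. The left side of (2.3) is therefore $O(\varepsilon^p)$. ∎

The planar neo-Hookean energy of [6] controls $\|\nabla y\|_{L^2}$ and forces $J_y>0$. Take interior pins on a square lattice and $F_x=\{f\}$ with $f\ne0$. By Theorem 2.2, the $\Gamma$-limit at the identity is $+\infty$ for every choice of $\delta$, whereas the conjectured limit is finite there.

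At $p=d-1=2$, the answer also depends on whether the energy controls the cofactor, as the Mooney–Rivlin density $a\|\xi\|^2+b\|\operatorname{cof}\xi\|^2+h(\det\xi)$ does.

**Theorem 2.3 (Locking for Mooney–Rivlin solids).** *Let $d=3$, $|K|>0$ and $\delta=o(\varepsilon)$. Suppose that $y_\varepsilon\in\mathcal A_2$ satisfy the constraints almost everywhere on the pins and converge to $y$ in $L^2$. Suppose also that, for fixed $C_0,k>0$,*
$$\int_\Omega\big(\|\nabla y_\varepsilon\|^2+\|\operatorname{cof}\nabla y_\varepsilon\|^2\big)\,dx\le C_0,\qquad\int_{K_i}J_{y_\varepsilon}\,dx\ge\delta^k\quad\text{for all }i.$$
*Then*
$$\int_\Omega\operatorname{dist}(u,F_x)^2\rho\,dx\le C(k)\,C_0\liminf_{\varepsilon\to0}\varepsilon^2|\log\delta|.$$

The volume assumption is automatic if the material is incompressible or each $F_x$ is a point. In these cases, pins whose size is any power of $\varepsilon$ lock the body.

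*Proof.* Put
$$\bar y=\langle y_\varepsilon\rangle_{B_i},\qquad\Delta_i=\operatorname*{ess\,inf}_{K_i}|y_\varepsilon-\bar y|,\qquad I_i=\int_{B(x_i,\varepsilon/2)}\|\nabla y_\varepsilon\|^2\,dx.$$
By Fubini's theorem and Poincaré's inequality, for a set of radii $r\in(\varepsilon/4,\varepsilon/2)$ of positive measure, the sphere $S=\partial B(x_i,r)$ satisfies
$$\int_S\|\nabla y_\varepsilon\|^2+|\langle y_\varepsilon\rangle_S-\bar y|^2\le\frac{CI_i}{\varepsilon},\qquad\int_S\|\operatorname{cof}\nabla y_\varepsilon\|^2\le\frac{CC_0}{\varepsilon}.$$
We claim that $\Delta_i^2\le C(k)|\log\delta|\,I_i/\varepsilon$ for small $\varepsilon$. This is clear unless $|\langle y_\varepsilon\rangle_S-\bar y|<\Delta_i/4$, which we now assume.

Let $V(z)=\omega(|z|)z$, where $\omega$ is smooth and nondecreasing, vanishes on $[0,\Delta_i/2]$, and equals $1$ on $[\Delta_i,\infty)$. Then $\operatorname{div}V\ge0$, and $\operatorname{div}V=3$ for $|z|\ge\Delta_i$. For almost every $r$, the Piola identity gives
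$$3\delta^k\le\int_{B(x_i,r)}(\operatorname{div}V)(y_\varepsilon-\bar y)\,J_{y_\varepsilon}\,dx=\int_SV(y_\varepsilon-\bar y)\cdot(\operatorname{cof}\nabla y_\varepsilon)\nu.$$
With $v=y_\varepsilon-\langle y_\varepsilon\rangle_S$, we have $|V(y_\varepsilon-\bar y)|\le2|v|\mathbf 1_{\{|v|>\Delta_i/4\}}$. The Moser–Trudinger inequality [18] gives $\int_S\exp(c\varepsilon|v|^2/I_i)\le C\varepsilon^2$. Hence
$$\int_S|V(y_\varepsilon-\bar y)|^2\le C\varepsilon I_i\exp(-c'\varepsilon\Delta_i^2/I_i).$$
By the Cauchy–Schwarz inequality, $\delta^k\le CC_0\exp(-c'\varepsilon\Delta_i^2/(2I_i))$. This proves the claim.

On $B_i$ we have $\operatorname{dist}(u_\varepsilon,F_{x_i})\le|y_\varepsilon-\bar y|+\Delta_i+\varepsilon$. Since $\sum_iI_i\le C_0$, the result follows from Poincaré's inequality and (2.3). ∎

## 3. Examples

In this section $d=3$ and the sites lie on $\varepsilon\mathbb Z^3$, so that $\rho=1$.

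**Spherical pins in a neo-Hookean solid.** Let $W(\xi)=\frac\mu2\|\xi\|^2+h(\det\xi)$, with $h$ as in (h1), and let the pins be balls of radius $\varepsilon^3$. Let $F_x=\{v(x)-x\}$ with $v$ bi-Lipschitz. Then the $\Gamma$-limit is
$$\overline E(y)+2\pi\mu\int_\Omega|y-v|^2\,dx.$$
The map $v$ may even be a reflection. The estimates of Step 1 and Poincaré's inequality give $\|y\|_{L^2}\le C(1+\|\nabla y\|_{L^2})$ for all constrained deformations. The functionals are thus equi-coercive, also after adding a dead load in $L^2$. Consequently the infima converge, and almost minimizers converge along subsequences to minimizers of the limit.

**Sharpness of the exponential scale.** Let $K=\overline B_1$ and $F_x=\{e\}$, with $e=(1,0,0)$. Write $x=(t,x')$. Let $\psi_\varepsilon(x')$ be a sum of smooth logarithmic cut-offs centred on $\varepsilon\mathbb Z^2$. Each equals one on a disc of radius $\delta$ and is supported in a disc of radius $\varepsilon/2$.

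The shear $y_\varepsilon=x+\psi_\varepsilon(x')e$ is a volume-preserving diffeomorphism that satisfies the constraints, and
$$\|\nabla y_\varepsilon\|^2=\|\operatorname{cof}\nabla y_\varepsilon\|^2=3+|\nabla\psi_\varepsilon|^2,\qquad\int_\Omega|\nabla\psi_\varepsilon|^2\,dx\le\frac{C}{\varepsilon^2\log(\varepsilon/\delta)}.$$
For $\delta=\exp(-\kappa/\varepsilon^2)$, it converges to the identity with bounded Mooney–Rivlin energy, so there is no locking. If $\varepsilon^2|\log\delta|\to\infty$, the additional energy tends to zero.

**Ring-shaped pins.** Theorem 2.1 needs some assumption on the shape of $K$.

**Proposition 3.1.** *Let $\sigma(\xi)=\|\xi\|^2$, $\delta=\varepsilon^3$ and $F_x=\{f\}$, and assume* (h1). *If $K$ is a solid torus of revolution, there is $\kappa>0$ such that*
$$\Gamma\text{-}\liminf_{\varepsilon\to0}\mathcal F_\varepsilon(y)\ge\overline E(y)+(\operatorname{Cap}(K)+\kappa)\int_\Omega|u-f|^2\,dx.$$

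*Proof.* We claim that there is $\kappa>0$ such that, for $R\ge1/\kappa$, every smooth embedding $Y$ of $B_R$ with $|Y|\le\kappa|\langle Y\rangle_{B_R}|$ on $K$ satisfies
$$\int_{B_R}\|\nabla Y\|^2\,dx\ge(\operatorname{Cap}(K)+\kappa)\,|\langle Y\rangle_{B_R}|^2.$$
Otherwise, after rotating and scaling the target, there are embeddings $Y_j$ of balls exhausting $\mathbb R^3$ with the following properties. Their mean is a fixed unit vector $e$, they tend to zero uniformly on $K$, and their energy is at most $\operatorname{Cap}(K)+o(1)$.

As in Lemma A.1, a subsequence converges weakly in $H^1_{\rm loc}$ to a map $Y$ such that $e-Y\in L^6$, $Y=0$ on $K$, and $\int\|\nabla Y\|^2\le\operatorname{Cap}(K)$. Hence $Y=(1-w)e$, where $w$ is the equilibrium potential of $K$. Outside $K$ we have $w<1$.

By Fubini's theorem and Fatou's lemma, a further subsequence converges uniformly on some circle that is disjoint from $K$ and links its core once. For large $j$, a plane orthogonal to $e$ separates the image of this circle from $Y_j(K)$. This is impossible, because an embedding of a ball preserves linking numbers up to sign. The claim follows.

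In Step 1 of the proof of Theorem 2.1, replace Lemma A.1 by the claim, applied to $Y_i(X)=y_\varepsilon(x_i+\delta X)-x_i-f$. These maps are $O(\delta)$ on $K$. The indices to which the claim does not apply thus have means of order $\delta$, and contribute nothing in the limit. Step 2 does not involve $K$ and is unchanged. ∎

## 4. Conclusions and perspectives

Whether the capacitary limit of [6] survives in finite elasticity depends on the material. It survives for three-dimensional neo-Hookean solids with star-shaped pins. It fails for planar neo-Hookean solids, for Ogden solids with exponent above two, and for Mooney–Rivlin solids.

Some questions remain. In case (b) of Theorem 2.1 we have not identified the limit at general singular deformations, although the upper bound $\overline E+\mathcal P$ holds there. We have not computed the exact limits for rings, or for Mooney–Rivlin solids at the exponential scale. Finally, our pins are interior and $\partial\Omega$ is free. In particular, Theorem 2.2 does not apply to the planar numerical experiment in [6], whose pins lie on the boundary.

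## Appendix: technical results

The first three lemmas serve the lower bound.

**Lemma A.1.** *Let $1<p<d$ and $\eta>0$. For all large $R$, every Lipschitz function $D$ on $B_R$ that vanishes on $K$ satisfies*
$$\int_{B_R}\sigma_1(\nabla D)\,dx\ge(\operatorname{Cap}(K)-\eta)\,|\langle D\rangle_{B_R}|^p.$$

*Proof.* Otherwise there are $R_j\to\infty$ and functions $w_j=1-D_j$ of mean zero on $B_{R_j}$, equal to one on $K$, with energy less than $\operatorname{Cap}(K)-\eta$. By the Sobolev–Poincaré inequality, a subsequence converges weakly in $W^{1,p}_{\rm loc}$ to some $w\in L^{dp/(d-p)}$ of energy at most $\operatorname{Cap}(K)-\eta$.

For a standard cut-off $\psi$ at a sufficiently large scale, $\psi w$ has energy less than $\operatorname{Cap}(K)$. By Mazur's lemma, it is a strong limit of convex combinations of the $\psi w_j$. These are admissible for $\operatorname{Cap}(K)$, a contradiction. ∎

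**Lemma A.2 (Compression of small sets).** *Let $S_j\subset\mathbb R^d$ be compact with $|S_j|\to0$, and let $\theta\in(0,1)$. There are diffeomorphisms $G_j$ of $\mathbb R^d$ such that $G_j-\mathrm{id}\to0$ uniformly, $\nabla G_j$ is everywhere a contraction, $J_{G_j}\ge c(\theta,d)>0$, and $J_{G_j}\le\theta$ on $S_j$.*

*Proof.* Let $U\supset S_j$ be bounded and open, with $|U|\le|S_j|+1/j$. Let $B_\omega$ be the ball of volume $2^d|U|$. By the theorems of Brenier and McCann [7, 16], the gradient of a convex function $\psi$ transports the uniform probability on $U$ to that on $B_\omega$. Its Alexandrov Hessian satisfies $\det D^2\psi=2^d$ almost everywhere in $U$. Taking the supremum of its tangent planes over $U$, we may assume that $\psi$ is $\omega$-Lipschitz on $\mathbb R^d$.

Let $\gamma$ be the convex envelope of $|z|^2/2-\psi(z)$. Translating convex combinations shows that
$$\gamma(z+v)+\gamma(z-v)-2\gamma(z)\le|v|^2.$$
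Hence $\gamma\in C^{1,1}$ and $0\le D^2\gamma\le I$. At a contact point, $\psi$ is differentiable and $|z-\nabla\gamma(z)|\le\omega$. Every $z$ is a convex combination of contact points at which the gradient of $\gamma$ equals $\nabla\gamma(z)$. So $|z-\nabla\gamma(z)|\le\omega$ everywhere.

At almost every contact point we have $D^2\psi\le I$. Thus almost no point of $U$ is a contact point. Through every non-contact point there is a segment on which $\gamma$ is affine. It follows that $\Delta\gamma\le d-1$ almost everywhere in $U$.

Let $\tilde\gamma$ be a mollification of $\gamma$ at a scale smaller than $\operatorname{dist}(S_j,\partial U)$, with an even kernel. Put $G=(\mathrm{id}+\nabla\tilde\gamma)/2$. Then $I/2\le\nabla G\le I$, so $G$ is a diffeomorphism, and $|G-\mathrm{id}|\le\omega$. On $S_j$, the arithmetic–geometric mean inequality gives
$$J_G\le\Big(1-\frac1{2d}\Big)^d\le e^{-1/2}.$$
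Since $|G(S_j)|\le|S_j|$, we can iterate. Composing $\lceil2|\log\theta|\rceil$ such maps gives $G_j$. ∎

For fixed boundary values, more general versions of the next lemma are proved in [8].

**Lemma A.3.** *Assume* (h2) *and $p=d-1$. If $y_j,y\in\mathcal D$, $y_j\to y$ in $L^p$ and $\sup_jE(y_j)<\infty$, then $J_{y_j}\rightharpoonup J_y$ in $L^1$.*

*Proof.* Along a subsequence, $y_j\to y$ almost everywhere and $J_{y_j}\rightharpoonup J$ in $L^1$. For a ball $B\Subset\Omega$, Egorov's theorem and equi-integrability give $\limsup|y_j(B)|\le|y(B)|$.

Fix the centre of $B$. For almost every radius, $\int_{\partial B}\|\nabla y_j\|^{d-1}$ is bounded along a further subsequence. The sets $y_j(B)$ then have bounded perimeter, and we may assume that they converge locally in measure to a set $S$.

Let $Y\subset y(B)\setminus S$ be compact and let $U\supset Y$ be bounded and open. By injectivity,
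$$|B\cap y^{-1}(Y)|\le\liminf_j|B\cap y_j^{-1}(U)|\le\sup_j|\{J_{y_j}<1/M\}|+M|U\cap S|.$$
Shrinking $U$ to $Y$ and then letting $M\to\infty$ gives $|Y|=0$. Thus $\liminf|y_j(B)|\ge|S|\ge|y(B)|$. Therefore $\int_BJ=\int_BJ_y$ for all these balls, and $J=J_y$. ∎

The remaining lemmas serve the upper bound. We first make the capacitary profile radial by a volume-preserving change of variables.

**Lemma A.4.** *Let $K$ be star-shaped with respect to the origin, and let $\eta>0$. There are a compactly supported volume-preserving diffeomorphism $\Phi$ and a smooth nonincreasing $f:[0,\infty)\to[0,1]$, equal to one near $0$ and to zero near $\infty$, such that $w=f(|\Phi|)$ satisfies*
$$w=1\ \text{ on }K,\qquad\int_{\mathbb R^d}\sigma_1(\nabla w)\,dx\le\operatorname{Cap}(K)+\eta.$$

*Proof.* For large $R$ and small $\kappa$, let $w_1$ minimize $\int(\sigma_1(\nabla w)+\kappa|\nabla w|^p)$ among $w\in W_0^{1,p}(B_R)$ with $w\ge1$ on $K'=K+\overline B_\kappa$. The minimum is less than $\operatorname{Cap}(K)+\eta$, and $0\le w_1\le1$.

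For $t>1$, the function $w_1(t\,\cdot)$ is the unique minimizer for the pair $(K'/t,B_{R/t})$, and $K'/t\subset K'$. The maximum and the minimum of $w_1$ and $w_1(t\,\cdot)$ are admissible for the two problems respectively, and have the same total energy. Uniqueness gives $w_1(t\,\cdot)\le w_1$.

Average $w_1(Mx)$ against a smooth probability density on matrices $M$ close to $I$. This gives $w_2\in C_c^\infty(B_{2R})$, equal to one near $K$ and nonincreasing along rays, with energy less than $\operatorname{Cap}(K)+\eta$.

For small $\tau>0$ let $b=1-w_2+\tau|x|$ and $w=F(b)$. Here $F$ is smooth and nonincreasing, $F=1$ on $[0,2R\tau]$, $F=0$ on $[1,\infty)$, and $|F'|\le(1-4R\tau)^{-1}$. Then $w=1$ on $K$, and the energy bound holds if $\tau$ is small.

The radial derivative of $b$ is positive. Write the level set of $b$ that encloses the volume $|B_r|$ as $\{q(r,\theta)\theta:\theta\in\mathbb S^{d-1}\}$. Then $q$ is smooth, $\partial_rq>0$, and $q=r$ for small and for large $r$. The Jacobian $j=(q/r)^{d-1}\partial_rq$ has mean one on each sphere.

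Moser's construction [17] gives diffeomorphisms $m_r$ of $\mathbb S^{d-1}$, smooth in $r$, that pull $j(r,\cdot)\,d\theta$ back to $d\theta$ and equal the identity when $j(r,\cdot)\equiv1$. Take for $\Phi$ the inverse of $r\theta\mapsto q(r,m_r(\theta))\,m_r(\theta)$. ∎

The next lemma is the main construction. The level sets of the profile are prolonged into exponentially thin nested tubes. Each tube slides along itself, and its new radius is determined by conservation of volume.

**Lemma A.5 (Transport of one pin).** *Let $d\ge3$ and $1<p\le d-1$, and let $w$ be as in Lemma A.4. For every $\kappa>0$ there are $R,\Lambda_0$ with the following property. For each unit vector $e$ and each $\Lambda\ge\Lambda_0$, there is a volume-preserving diffeomorphism $g$, supported in*
$$Z=\{te+x':\ |t|\le3\Lambda,\ x'\perp e,\ |x'|\le R\},$$
*such that $g(x)=x+\Lambda e$ on $K$ and*
$$\int_Z\|\nabla g-\Lambda e\otimes\nabla w\|^p\,dx\le\kappa\Lambda^p.$$

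*Proof.* Put $n=d-1$ and write $x=(t,x')=(t,r\theta)$ with $\theta\in\mathbb S^{n-1}$. Let $\{f=1\}=[0,\alpha_0]$. Choose $A>\alpha_0+1$ such that $f=0$ on $[A-1,\infty)$ and $\Phi$ is supported in $B_{A-1}$. We first treat $w_0=f(|x|)$. Up to a rotation, this part does not depend on $e$.

*Step 1: opening the level sets.* Let $\beta$ be smooth and nondecreasing, with $\beta(0)=0$, $\beta>0$ on $(0,\infty)$ and $\beta=1$ on $[1,\infty)$. Since $p\le n$, we can make $1-\beta(|x'|)$ arbitrarily small in $W^{1,p}(\mathbb R^n)$. Then $v_1=f(|x|\beta(r))$ is arbitrarily close to $w_0$ in $W^{1,p}(\{|t|<A\})$.

Fix $\chi\in C_c^\infty((-A,A);[0,1])$ with $\chi=1$ on $[1-A,A-1]$. Put $v(t,x')=v_1(t,x'/\chi(t))$ where $\chi>0$, and extend $v$ and $\nabla v$ by zero. A change of variables gives
$$\int_{|t|>A-1}|\nabla v|^p\,dx\le C\int_{A-1<|t|<A}\chi^{n-p}|\nabla v_1|^p\,dx,$$
with $C$ independent of $\beta$. Given $\kappa'>0$, we can therefore fix $\beta$ so that
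$$\int|\nabla v-\nabla w_0|^p\,dx\le\kappa'.\tag{A.1}$$

For $\alpha>0$, the set $\{|x|\beta(r)=\alpha\}$ is a smooth graph $r=r_*(t,\alpha)>0$, with $\partial_\alpha r_*>0$. Choose a smooth positive function $m_*$ on $[-A,A]\times[0,A]$ such that
$$\int_0^\alpha m_*(t,\alpha')\,d\alpha'=r_*(t,\alpha)^n\qquad\text{for }\alpha\ge\alpha_0.$$
In Steps 2 and 3, constants may depend on these choices but not on $\Lambda$.

*Step 2: the map.* Fix $\zeta\in C_c^\infty((-3,3);[0,1])$, equal to one near $0$, with $|\zeta'|\le1/2$. Set
$$L=\Lambda^{(p+1)/2},\qquad k(\alpha)=\exp(L(\alpha-A-1)),$$
$$m(t,\alpha)=\chi(t)^nm_*(t,\alpha)+k(\alpha),\qquad X_\alpha(t)=t+\Lambda f(\alpha)\zeta(t/\Lambda).$$
Then $1/2\le X_\alpha'\le3/2$. For large $\Lambda$ we have $X_\alpha(t)=t+\Lambda f(\alpha)$ on $[-A,A]$. Let $M(T,\alpha)=m(t,\alpha)/X_\alpha'(t)$, where $T=X_\alpha(t)$. Define
$$r(t,\alpha)^n=\int_0^\alpha m(t,\alpha')\,d\alpha',\qquad\varrho(T,\alpha)^n=\int_0^\alpha M(T,\alpha')\,d\alpha',$$
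and write $r_A(t)=r(t,A)$ and $\varrho_A(T)=\varrho(T,A)$. On the *inner region* $\{r\le r_A(t)\}$, put
$$g_1\big(t,r(t,\alpha)\theta\big)=\big(T,\varrho(T,\alpha)\theta\big),\qquad T=X_\alpha(t).$$
The volume elements in the source and in the target are $m\,dt\,d\alpha\,d\theta/n$ and $M\,dT\,d\alpha\,d\theta/n$. Hence $g_1$ preserves volume. For $\alpha\le\alpha_0$ it equals $(X_0(t),X_0'(t)^{-1/n}x')$. In particular, it is smooth across the axis and has bounded gradient for these $\alpha$. It equals $x+\Lambda e$ on $\overline B_{\alpha_0}$.

On the *outer region* $\{r\ge r_A(t)\}$, put
$$g_1(t,r\theta)=(t,\varrho\theta),\qquad\varrho^n=r^n+D(t),\qquad D=\varrho_A^n-r_A^n.$$
This formula also describes the inner map for $A-1\le\alpha\le A$, where $f=0$. Thus $g_1$ is a volume-preserving diffeomorphism of $\mathbb R^d$. It equals the identity for $|t|\ge3\Lambda$.

We record some bounds. The functions $r_A$ and $\varrho_A$ are bounded, and
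$$\int_{-3\Lambda}^{3\Lambda}\varrho_A^n\,dT=\int_{-3\Lambda}^{3\Lambda}r_A^n\,dt\le C.\tag{A.2}$$
Since $m^{1/n}$ is the $\ell^n$-norm of $(\chi m_*^{1/n},k^{1/n})$, we have $|\partial_tm^{1/n}|\le C\mathbf 1_{\{|t|\le A\}}$. Consequently
$$|\partial_TM^{1/n}|\le C\mathbf 1_{\{|X_\alpha^{-1}(T)|\le A\}}+C\exp(-L/n).$$
Now $r$ and $\varrho$ are the $L^n(0,\alpha)$-norms of $m^{1/n}$ and $M^{1/n}$. Minkowski's inequality gives
$$|\partial_tr|\le C,\qquad|\partial_T\varrho|\le C\big|\{\alpha'\in[0,A]:|X_{\alpha'}^{-1}(T)|\le A\}\big|^{1/n}+C\exp(-L/n).\tag{A.3}$$

It remains to make the support compact. Choose a constant $C_1>\sup\varrho_A^n$. Let $\omega$ be smooth, equal to zero on $(-\infty,C_1]$ and to one on $[C_1+1,\infty)$. In the variables $(T,S)$, with $S=\varrho^n$, consider the Hamiltonian system
$$\dot T=\omega'(S)\int_{-\infty}^TD,\qquad\dot S=-\omega(S)D(T).$$
By (A.2) and (A.3), this vector field is bounded in $C^1$ and vanishes for $|T|\ge3\Lambda$. Its time-one map defines a volume-preserving diffeomorphism $g_2$ of $\mathbb R^d$ with bounded gradient. The map $g_2$ fixes the image of the inner region, and is given by $(T,S)\mapsto(T,S-D(T))$ for large $S$. Hence $g_0=g_2\circ g_1$ is supported in $Z$, for some $R\ge A$ independent of $\Lambda$.

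*Step 3: the energy.* We prove that
$$\int_Z\|\Lambda^{-1}\nabla g_0-e\otimes\nabla v\|^p\,dx\to0\qquad\text{as }\Lambda\to\infty.\tag{A.4}$$
Call a quantity *negligible* if the integral of its $p$-th power is $o(\Lambda^p)$. Bounded quantities are negligible, since $|Z|\le C\Lambda$.

For $\alpha_0\le\alpha\le A$ we have, up to multiplicative constants,
$$r^n\asymp\chi^n+k/L,\qquad m\asymp\chi^n+k.\tag{A.5}$$
Regard $\alpha$ as a function of $x$. By (A.3), $|\nabla\alpha|\le Cr^{n-1}/m$. Therefore
$$|\nabla\alpha|^pm\le C(r^n/m)^{p-1}r^{n-p}\le\begin{cases}C&\text{for all }t,\\CL^{1-p}\exp(-L(n-p)/n)=o(1/\Lambda)&\text{if }\chi(t)=0.\end{cases}\tag{A.6}$$
When $p=n$, the last estimate holds because $n\ge2$, so that $L^{1-p}\le\Lambda^{-3/2}$.

*The axial component.* In the inner region,
$$\nabla T=X_\alpha'(t)e+\Lambda\zeta(t/\Lambda)\nabla[f(\alpha)].$$
Extend $f(\alpha)$ by zero to the outer region. For $t$ in a compact subset of $\{\chi>0\}$ and $\alpha\ge\alpha_0$, we have $r\to\chi r_*$ in $C^1$. Hence $f(\alpha)\to v$ in $C^1$ for such $t$.

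By (A.6), the integral of $|\nabla[f(\alpha)]|^p$ over $\{0<\chi<\tau\}$ is uniformly small for small $\tau$. Its integral over $Z\cap\{\chi=0\}$ tends to zero. Thus $\zeta(t/\Lambda)\nabla[f(\alpha)]\to\nabla v$ in $L^p$.

To obtain (A.4), it now suffices to show that the gradient of the transverse component $\varrho\theta$ of $g_1$ is negligible. Its norm is at most $C(\varrho/r+|\nabla\varrho|)$.

*The transverse component for $\alpha_0\le\alpha\le A$.* We have $(\varrho/r)^p\le1+(\varrho/r)^n$, and $m/r^n\le CL$ by (A.5). With (A.2), this gives
$$\int(\varrho/r)^n\,dx\le CL\int_{\alpha_0}^A\int_{-3\Lambda}^{3\Lambda}\varrho_A(X_\alpha(t))^n\,dt\,d\alpha\le CL=o(\Lambda^p).$$
Next, $\nabla\varrho=\partial_T\varrho\,\nabla T+\partial_\alpha\varrho\,\nabla\alpha$, with $\partial_\alpha\varrho=M/(n\varrho^{n-1})$. So
$$|\nabla\varrho|\le C+C\Lambda|\partial_T\varrho|\,|f'(\alpha)|\,|\nabla\alpha|+C(r/\varrho)^{n-1}.\tag{A.7}$$

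The middle term is negligible on $\{|t|\ge A\}$, by (A.6). Now fix $|t|<A$ and $\alpha$ with $f'(\alpha)\ne0$. Every $\alpha'$ in the set appearing in (A.3) satisfies $|f(\alpha')-f(\alpha)|\le2A/\Lambda$. Since $f$ is monotone, the measure of this set tends to zero, and so $\partial_T\varrho\to0$. By (A.6) and dominated convergence in $(t,\alpha)$, the middle term is negligible on $\{|t|<A\}$ as well.

For the last term of (A.7), note that $|X_{\alpha'}^{-1}(X_\alpha(t))-t|\le C\Lambda|\alpha-\alpha'|$. Hence $\chi(X_{\alpha'}^{-1}(T))\ge\chi(t)/2$ whenever $0\le\alpha-\alpha'\le c\chi(t)/\Lambda$. The definition of $\varrho$ then gives
$$\varrho^n\ge c\big(k(\alpha)/L+\chi(t)^{n+1}/\Lambda\big).$$
Where $k/L\ge\chi^n$, the ratio $r/\varrho$ is bounded. Elsewhere, $r\le C\chi$ and $(r/\varrho)^n\le C\Lambda/\chi$. The integral of $(r/\varrho)^{(n-1)p}$ over this second set is at most
$$C\int_{\{\chi>0\}}(\Lambda/\chi)^{p(n-1)/n}\chi^n\,dt\le C\Lambda^{p(n-1)/n}=o(\Lambda^p).$$

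*The transverse component in the outer region.* Since $f=0$ on $[A-1,A]$,
$$\varrho_A(t)^n\ge\int_{A-1}^Am(t,\alpha)\,d\alpha\ge c\,r_A(t)^n.$$
Hence $\varrho\ge cr$ and $\varrho\ge\varrho_A$. Differentiating $\varrho^n=r^n-r_A^n+\varrho_A^n$ and using (A.3) shows that $|\nabla\varrho|\le C$. Finally, $r_A^n\ge cL^{-1}\exp(-L)$, so
$$\int(\varrho/r)^n\,dx\le C\Lambda+C\int_{-3\Lambda}^{3\Lambda}\varrho_A^n\log(R/r_A)\,dt\le C(\Lambda+L)=o(\Lambda^p).$$
This proves (A.4).

*Step 4: return to $w$.* Put $\Phi_\Lambda(z)=\Lambda e+\Phi(z-\Lambda e)$ and
$$g=\Phi_\Lambda^{-1}\circ g_0\circ\Phi.$$
This map preserves volume and is supported in $Z$. Since $\Phi(K)\subset\overline B_{\alpha_0}$, it equals $x+\Lambda e$ on $K$.

Let $Y_\Lambda=\{z\in B_{A-1}:|g_0(z)-\Lambda e|\le A\}$. The chain rule gives
$$\int_Z\|\Lambda^{-1}\nabla g-e\otimes\nabla w\|^p\le C_\Phi\int_Z\|\Lambda^{-1}\nabla g_0-e\otimes\nabla w_0\|^p+C_\Phi\int_{Y_\Lambda}|\nabla w_0|^p.$$
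On $B_{A-1}$ we have $g_0/\Lambda\to ve$ pointwise, and $\nabla v=0$ almost everywhere on $\{v=1\}$. By (A.1), the upper limit of the last integral is at most $\kappa'$. By (A.1) and (A.4), the upper limit of the right side is at most $2C_\Phi\kappa'$. The constant $C_\Phi$ does not depend on $\kappa'$, so it suffices to take $\kappa'$ small. ∎

The following lemma keeps the paths of the pins apart while leaving them almost straight. Its two-stage proof follows the idea of [13].

**Lemma A.6 (Disjoint paths).** *Let $d\ge3$ and $\eta\in(0,1/2)$. Let $a_i,b_i$ be $2N$ distinct points in a fixed ball. Suppose that each of them has at most $C_0(r/s)^{d-1}$ of the others within distance $r$, for every $r>0$. Write $b_i-a_i=\ell_ie_i$ with $|e_i|=1$, and put $\vartheta=s|\log s|^{-4}$.*

*For small $s$ there are smooth maps $c_i:\mathbb R\to e_i^\perp$, with $|c_i'|\le\eta$, that vanish within distance $\vartheta$ of $0$ and of $\ell_i$, such that the arcs*
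$$\{a_i+te_i+c_i(t):|t|\le3\ell_i\}$$
*are at mutual distance at least $\vartheta$.*

*Proof.* The points are $cs$-separated. It suffices to obtain $|c_i'|\le C\eta$ with an absolute constant $C$. Other constants may depend on $\eta$ and $C_0$.

First consider the arcs given by $c_i^0(t)=\xi_i\min(t,\ell_i-t)$ for $|t|\le4\ell_i$. The vectors $\xi_i$ are independent and uniform in the ball of radius $\eta$ in $e_i^\perp$. The probability that the $i$-th arc meets $B(z,21s)$ is at most
$$C\Big(\frac{s}{s+\operatorname{dist}(z,\{a_i,b_i\})}\Big)^{d-1}.$$
Summing over dyadic shells, the expected number of arcs meeting this ball is at most $C|\log s|$. By the exponential Markov inequality, the probability that more than $D$ arcs meet it is at most $\exp(C|\log s|-D)$. Apply this on an $s$-net of $O(s^{-d})$ points. With $D=C'|\log s|$, we find $\xi_i$ such that every ball of radius $20s$ meets at most $D$ arcs.

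On each arc, place nodes at the parameters $t\in(\ell_i/m_i)\mathbb Z$, where $m_i$ is even and $cs\le\ell_i/m_i\le s$. The points $a_i$ and $b_i$ are even nodes, and we keep them fixed. We move every other node within a ball of radius $c\eta s/10$, and join consecutive nodes by segments. The resulting arcs are graphs of slope $O(\eta)$, and their segments have length at most $2s$. Each choice below is affected by at most $CD$ nodes and segments. Let $\tau=c'/D$, with $c'$ small.

Choose the even nodes one at a time, starting with the fixed ones, at mutual distance at least $\tau s$. At each stage, at most a fraction $CD\tau^d<1$ of the available ball is excluded.

Next choose the odd nodes one at a time. An odd node $Q$ determines two segments $[P,Q]$, where $P$ is an adjacent even node. We require these segments to stay

1. at distance at least $\tau^2s$ from each even node $P'$ of another arc;
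2. at distance at least $\tau^3s$ from each segment $I$ already chosen on another arc.

If the first condition fails, then $Q$ lies within $C\tau s$ of the line $PP'$, because $|P-P'|\ge\tau s$. If the second fails, then $Q$ lies within $C\tau s$ of a fixed two-dimensional plane containing $P$ and $I$. This is because $\operatorname{dist}(P,I)\ge\tau^2s$, by the first condition at an earlier stage. Since $d\ge3$, the excluded fraction is at most $CD\tau<1$.

The polygonal arcs are now at mutual distance at least $\tau^3s\gg\vartheta$. Cut off their transverse components at scale $\vartheta$ near $0$ and $\ell_i$, and mollify. This moves them by $O(\vartheta)$ and multiplies their slopes by a bounded factor. ∎

**Lemma A.7.** *For $y\in\mathcal D$ there is $M$ such that the following holds for small $s$. If $B(x_0,Ms)\subset\Omega$ and $|a-y(x_0)|\le s$, there is a diffeomorphism $P$ supported in $B(x_0,Ms)$ with $\|\nabla P\|+\|\nabla P^{-1}\|\le M$ and*
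$$y(P(x))=a+x-x_0\qquad\text{on }B(x_0,s).$$
*If $y$ preserves volume, so does $P$.*

*Proof.* Let $Y$ be the inverse of $z\mapsto(y(x_0+sz)-y(x_0))/s$, and let $z_0=(a-y(x_0))/s$. After rescaling, we must realize the map $z\mapsto Y(z+z_0)$ on $B_1$.

Join the identity to this map by three isotopies. The first is a path of matrices from $I$ to $\nabla Y(0)$ in $GL^+(d)$, or in $SL(d)$ if $y$ preserves volume. The second is $t\mapsto Y(tz)/t$, and the third is $t\mapsto Y(z+tz_0)$.

The trajectories of $B_1$ remain in a fixed ball $B_R$. For small $s$, the velocity fields are defined on $B_{2R}$ and bounded in $C^2$, uniformly in $x_0$ and $s$. Cut them off outside $B_R$ and take the flow. In the volume-preserving case the fields are divergence-free. By the Poincaré lemma they are divergences of skew-symmetric matrix fields, and we cut off those fields instead. ∎
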